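\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\g}{\mathcal G}
\newcommand{\hh}{\mathcal H}
\newcommand{\uu}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pro}{Problem}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title[Degree versions of the Erd\H os Matching Conjecture]{Degree versions of the Erd\H os Matching Conjecture in the asymptotically optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
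Suppose that a family of $k$-subsets of an $n$-element set has no $s+1$ pairwise disjoint members. The degree version of the Erd\H os Matching Conjecture asks how large its minimum $t$-degree can be. The natural candidate for the extremal example consists of all sets that meet a fixed $s$-set.

We prove that this example is optimal for all $s$ and all $t<k$ as soon as $n\ge(1+o(1))(s+1)k$, where $o(1)\to0$ as $k\to\infty$, uniformly in $s$ and $t$. This range is asymptotically best possible. For fixed $s\ge2$ and $t/k$ bounded away from $0$ and $1$, we show that $n\ge(s+1)k+C\sqrt k$ already suffices, and that the order $\sqrt k$ cannot be improved in general.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We write $[n]=\{1,\ldots,n\}$ and denote by $\binom Xk$ the collection of $k$-element subsets ({\it $k$-sets}) of $X$. The {\it matching number} $\nu(\ff)$ of a family $\ff$ is the largest number of pairwise disjoint members of $\ff$. The {\it covering number} $\tau(\ff)$ is the smallest size of a set that meets all members. The {\it minimum $t$-degree} $\delta_t(\ff)$ of $\ff\subset\binom{[n]}k$ is the minimum, over all $t$-sets $S\subset[n]$, of the number of members that contain $S$.

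The Erd\H os--Ko--Rado theorem \cite{EKR} describes the largest families with $\nu=1$. For general $s$, Erd\H os \cite{E} conjectured that a largest family with $\nu\le s$ is either $\binom{[(s+1)k-1]}k$ or
$$\aaa_0(n,k,s):=\Big\{A\in\binom{[n]}k: A\cap[s]\ne\emptyset\Big\}.$$
After a long line of work (see, e.g., \cite{F,FK,CSW}), Iarovikova, Koshelev, Kupavskii, Noskov, Shubin, Sokolov, Terekhov and Tian recently established the Erd\H os Matching Conjecture for all large $n$.

\begin{thm}[\cite{I}]\label{thmemc}
There is an absolute constant $n_0$ such that for $n\ge n_0$, all $k,s$, and any $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$ we have $|\ff|\le\max\big\{\binom nk-\binom{n-s}k,\binom{(s+1)k-1}k\big\}$.
\end{thm}

In the degree version of the problem one maximizes $\delta_t(\ff)$ in place of $|\ff|$. For $n\ge(s+1)k$ the first of the two examples has an isolated vertex. The question is thus for which $n$ the condition $\nu(\ff)\le s$ implies
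\begin{equation}\label{eqmain}
\delta_t(\ff)\le\delta_t(\aaa_0(n,k,s))=\binom{n-t}{k-t}-\binom{n-s-t}{k-t}.
\end{equation}
Shifting, the main tool for the size version, does not preserve minimum degrees. Moreover, for large $t$ a family that violates \eqref{eqmain} may be much smaller than $\aaa_0(n,k,s)$.

The case $t=1$ goes back to Bollob\'as, Daykin and Erd\H os \cite{BDE}. Huang and Zhao \cite{HZ} proved it for $s=1$, $n>2k$, and for general $s$ when $n\ge3k^2(s+1)$. They conjectured that $n>(s+1)k$ is always enough. Zhang, Cao and Lu \cite{ZCL} obtained the range $n>2(s+1)k$. Kupavskii proved the following result on $t$-degrees.

\begin{thm}[\cite{K}]\label{thmk}
Inequality \eqref{eqmain} holds for all $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$ in each of the following cases: $s=1$ and $n\ge2k+\frac{3t}{1-t/k}$; or $k\ge5st$ and $n\ge2k^2$.
\end{thm}

For $s=1$ and $t\ge2$, Huang and Zhang \cite{HZh} improved the range to $n\ge2k+2t-3$. For fixed $k$ and $n\to\infty$ the question belongs to the well-developed theory of Dirac thresholds; see \cite{RRS,AFH,Han}, and the introduction of \cite{GKLY} for recent progress. Those results do not apply when $k$ is comparable to $n$.

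Our main theorem settles the problem for all $s$ and $t$ at once, up to a lower order term in the range of $n$.

\begin{thm}\label{thm1}
For every $\eps>0$ there is $C$ such that the following holds for all $s\ge1$, $1\le t<k$ and $n\ge(s+1)\big((1+\eps)k+C\big)$. If $\ff\subset\binom{[n]}k$ satisfies $\nu(\ff)\le s$, then \eqref{eqmain} holds, and the inequality is strict unless $\tau(\ff)\le s$.
\end{thm}

For $n<(s+1)k$ the whole of $\binom{[n]}k$ has matching number at most $s$, so the factor $1+\eps$ cannot be replaced by a constant smaller than $1$. The case $t=1$ is an asymptotic form of the conjecture of Huang and Zhao. The case $t=k-1$ says that minimum codegree $s+1$ forces $s+1$ disjoint sets in the same range.

One might expect that \eqref{eqmain} needs only a bounded number of spare vertices, as it does for $s=t=1$. Our second theorem shows that this is false, and gives the right order of magnitude.

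\begin{thm}\label{thm2}
Fix $s\ge2$.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $C$ such that the conclusion of Theorem~\ref{thm1} holds whenever $\eps k\le t\le(1-\eps)k$ and $n\ge(s+1)k+C\sqrt k$.
\item[(ii)] There is $c>0$ such that, if $1\le k-t\le\frac k{s+3}$ and $0\le n-(s+1)k\le c\sqrt{k-t}-1$, then some $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$ violates \eqref{eqmain}.
\end{enumerate}
\end{thm}

Thus, if $s\ge2$ and $t/k$ tends to a limit in $\big(1-\frac1{s+3},1\big)$, then the threshold for \eqref{eqmain} is $n=(s+1)k+\Theta(\sqrt k)$.

Let us outline the proof. The main task is to find $s$ vertices that meet almost all members of $\ff$. For bounded $s$, the degree condition allows us to reduce the probability of any $O(\sqrt n)$ vertices without making the family sparse. We do this greedily, after which the remaining vertices have very small influences. These vertices then behave independently for $s+1$ disjoint random sets, so they cannot be responsible for the absence of a matching. For large $s$ we merge the vertices into random blocks, which makes the uniformity bounded, and use fractional covers. In both cases, Theorem~\ref{thmemc} and isoperimetry produce the required vertices.

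Several of the ingredients have well-known predecessors. Approximating a family by a junta and then bootstrapping follows Dinur and Friedgut \cite{DF} and Keller and Lifshitz \cite{KL}. Ellis, Keller and Lifshitz \cite{EKL} introduced the use of isoperimetry to turn an extremal bound into a stability result. Testing the degree condition on the lightest vertices of a fractional cover comes from \cite{AFH}, and concentration on random matchings was used in \cite{FK}. The second moment argument in Section~\ref{sec34} is a simple relative of the sharp threshold theorems of \cite{KLLM}.

\section{Preliminaries}\label{sec2}

An {\it up-set} is a family closed under taking supersets, and $\ff^\uparrow$ is the up-set generated by $\ff$. The {\it density} of $\ff\subset\binom Vk$ is $|\ff|/\binom{|V|}k$. A {\it $p$-random} subset of $V$ contains each element independently with probability $p$, and $\mu_p$ is its law. By {\it disjoint random sets} we mean sets obtained by placing each element, independently of the others, into at most one of them. We write ``whp'' for ``with probability $1-o(1)$''.

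We often use the following coupling. Let $X,Y\subset V$ be random sets whose laws are invariant under permutations of $V$. If for some $j$ we have $|X|\le j$ whp and $|Y|\ge j$ whp, then they can be coupled so that $X\subset Y$ whp.

The Kruskal--Katona theorem (see \cite[Problem 13.31]{Lov}), applied to complementary families, gives the following.

\begin{thm}\label{thmkk}
Let $a\le b\le N-s$. If $\g\subset\binom{[N]}a$ has at least $\binom Na-\binom{N-s}a$ members, then $\g^\uparrow$ contains at least $\binom Nb-\binom{N-s}b$ sets of size $b$.
\end{thm}

We also need a rounding theorem for fractional matchings.

\begin{thm}[Kahn \cite{Kahn}]\label{thmkahn}
For all $K\ge2$ and $\eta>0$ there is $\delta>0$ with the following property. Let the members of a $K$-uniform family $\hh$ carry nonnegative weights, such that the total weight through each vertex is at most $1$ and through each pair of vertices is at most $\delta$. Then $\nu(\hh)$ is at least $1-\eta$ times the sum of all weights.
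\end{thm}

For Fourier analysis we follow \cite{OD}. Consider the product measure on $2^V=\{0,1\}^V$ with marginals $p_v$. Its characters are $\chi_S=\prod_{v\in S}(x_v-p_v)/\sqrt{p_v(1-p_v)}$, and the noise operator $T_\sigma$ multiplies $\hat f(S)$ by $\sigma^{|S|}$. Write $f^{v,0}$, $f^{v,1}$ for the restrictions of $f$ to $x_v=0,1$. Put $D_vf=f^{v,1}-f^{v,0}$ and $\Inf_v=\E|D_vf|$. For monotone $f$ we have $\hat f(\{v\})^2=p_v(1-p_v)\Inf_v^2$. By the hypercontractivity theorem \cite[Chapter 10]{OD}, for $a>0$ and $\sigma<1$ there is $z\in(1,2)$ such that
\begin{equation}\label{eqhyp}
\|T_\sigma f\|_2\le\|f\|_z\qquad\text{whenever all }p_v\in[a,1/2].
\end{equation}

Functions on $\binom{[N]}b$ decompose orthogonally into levels $0,1,2,\ldots$, the eigenspaces of the Johnson scheme. We use two standard facts; see \cite{GM} for the first and \cite{LY,FKMW} for the second.
\begin{enumerate}
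\item[(S1)] Let $b\le a\le N/2$. For a function $f$ on $\binom{[N]}b$ and $A\in\binom{[N]}a$, let $Tf(A)$ be the average of $f$ over the $b$-sets disjoint from $A$. Then $T$ maps level $j$ to level $j$, where it has norm at most $\big(\frac a{N-a}\big)^j$.
\item[(S2)] If $b/N\in[c,1-c]$ and $f$ lies in the levels up to $j$, then $\|f\|_4\le C(c,j)\|f\|_2$.
\end{enumerate}

\subsection{Disjoint random sets}

The first lemma is the source of the term $\sqrt k$. Its proof combines an analogue of Newman's inequality for associated variables \cite{New} with a form of the noise sensitivity theorem of Benjamini, Kalai and Schramm \cite{BKS,KeKi}. The interpolation at the end follows a proof of the latter by van Handel \cite{Ros}.

\begin{lem}\label{lemcov}
Let $f$ be the indicator of an up-set in $2^V$. Let $A_1,\ldots,A_q$, $q\ge2$, be disjoint random sets with $\PP(v\in A_i)=p_v$ for all $i$.
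\begin{enumerate}
\item[(i)] $\E f(A_1)f(A_2)\le(\E f(A_1))^2$.
\item[(ii)] Suppose that $0<a\le p_v\le b<1/2$ for all $v$. Let $J\subset V$ and $g(B)=\E[f(A_1)\mid A_1\cap J=B]$. Then, for some $C,\theta>0$ depending only on $a,b,q$,
$$\E\prod_{i=1}^qg(A_i\cap J)\le\E\prod_{i=1}^qf(A_i)+C\Big(\sum_{v\notin J}\Inf_v^2\Big)^\theta.$$
\end{enumerate}
\end{lem}

\begin{proof}
Reveal the positions of all elements of $J$, and then those of the other elements one at a time. Let $M_i\in[0,1]$ be the current conditional expectation of $f(A_i)$. When $v$ is revealed, $M_i$ becomes $m_i+\Delta_i$ if $v\in A_i$ and $m_i$ otherwise, where $\Delta_i\ge0$ and $M_i=m_i+p_v\Delta_i$. Since $v$ lies in at most one of the sets, the expected decrease of $\prod_iM_i$ is
$$\prod_i(m_i+p_v\Delta_i)-\prod_im_i-p_v\sum_i\Delta_i\prod_{j\ne i}m_j\le\sum_{i<j}p_v^2\Delta_i\Delta_j.$$
The expected decrease of $M_iM_j$ is exactly $p_v^2\Delta_i\Delta_j\ge0$. Taking $J=\emptyset$ proves (i). In general, summing over the steps gives
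$$\E\prod_ig(A_i\cap J)-\E\prod_if(A_i)\le\binom q2\Big(\E g(A_1\cap J)g(A_2\cap J)-\E f(A_1)f(A_2)\Big).$$
The expectation of $\chi_S(A_1)\chi_{S'}(A_2)$ is $\prod_{v\in S}\frac{-p_v}{1-p_v}$ if $S=S'$, and $0$ otherwise. Put $\sigma=\big(\frac b{1-b}\big)^{1/4}<1$ and $h_v=T_\sigma D_vf$. The last bracket is then at most
$$\sum_{S\not\subset J}\sigma^{4|S|}\hat f(S)^2\le\sum_{v\notin J}\|T_\sigma h_v\|_2^2 .$$
By \eqref{eqhyp} and H\"older's inequality, $\|T_\sigma h_v\|_2\le\|h_v\|_1^\theta\|h_v\|_2^{1-\theta}$ with $\theta=2/z-1$. Here $\|h_v\|_1=\Inf_v$, and
$$\sum_v\|h_v\|_2^2\le\frac1{a(1-a)}\sum_S|S|\sigma^{2|S|-2}\hat f(S)^2=O_{a,b}(1).$$
Applying H\"older's inequality to the sum over $v\notin J$ finishes the proof.
\end{proof}

The next lemma is the only place where Theorem~\ref{thmemc} is used.

\begin{lem}\label{lembias}
For every $s\ge1$, rational $p\in\big(0,\frac1{s+1}\big)$ and $\eta>0$ there is $\delta>0$ with the following property. If $s+1$ disjoint $p$-random subsets of $V$ all belong to $\uu\subset2^V$ with probability at most $\delta$, then $\mu_p(\uu)\le1-(1-p)^s+\eta$.

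In particular, if $\emptyset\notin\uu$ and $\nu(\uu)\le s$, then $\mu_p(\uu)\le1-(1-p)^s$ for all $p\le\frac1{s+1}$.
\end{lem}

\begin{proof}
Take a large $m$ with $pm$ an integer, and a uniformly random map $\varphi:V\to[m]$. Put $\g=\{X\in\binom{[m]}{pm}:\varphi^{-1}(X)\in\uu\}$. The preimages of disjoint $pm$-sets are disjoint $p$-random sets. Hence the expected density of $\g$ is $\mu_p(\uu)$, and $\PP(\nu(\g)>s)\le(s+2)^m\delta$. If $\nu(\g)\le s$ and $m$ is large enough, then by Theorem~\ref{thmemc} the density of $\g$ is at most $1-(1-p)^s+\eta/2$. It remains to choose $\delta=\frac\eta2(s+2)^{-m}$. The last statement follows by continuity in $p$.
\end{proof}

\subsection{Isoperimetry}

We need a stability statement in the spirit of \cite{EKL} that remains valid as $s\to\infty$.

\begin{lem}\label{lemiso}
Consider a sequence of up-sets $\uu$, integers $s\ge1$ and numbers $p_1<p_2\le1/2$. Assume that $s$ is constant or tends to infinity, that $sp_1$ and $sp_2$ have distinct finite positive limits, and that
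$$\mu_{p_1}(\uu)\ge1-(1-p_1)^s-o(1),\qquad\mu_{p_2}(\uu)\le1-(1-p_2)^s+o(1).$$
Then there is a set $C$ with $(1-o(1))s\le|C|\le s$ such that a $p_2$-random set $Y$ satisfies
\begin{enumerate}
\item[(i)] $\PP(Y\cup\{v\}\in\uu)=1-o(1)$, uniformly in $v\in C$;
\item[(ii)] $\PP(Y\in\uu,\ Y\cap C=\emptyset)=o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) gives $\PP(Y\notin\uu,\ Y\cap C\ne\emptyset)=o(p_2|C|)=o(1)$. Since $\PP(Y\notin\uu)\ge\PP(Y\cap C=\emptyset)-o(1)$, part (ii) follows. By monotonicity, it is therefore enough to prove (i) with some $p\le p_2$ in place of $p_2$.

Work with $\mu_p$, and put $c_p=(1-p)\ln\frac1{1-p}$ and $\Ent(h)=\E h\ln h-\E h\ln\E h$. Consider a function of one coordinate with values $a$ at $0$ and $b\le a$ at $1$. Its entropy is strictly convex in $b$, equals $c_pa$ for $b=0$, and vanishes for $b=a$. It is therefore at most $c_p(a-b)$, with equality only for $b\in\{0,a\}$.

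Let $h$ be a decreasing $\{0,1\}$-valued function. Put
$$u=\E h,\qquad I=\sum_v\Inf_v,\qquad \Delta(h)=c_pI-\Ent(h),$$
and let $h_T$ be the conditional expectation of $h$ given the coordinates in $T$. Revealing the remaining coordinates one at a time, we get $\Ent(h)-\Ent(h_T)\le c_p\sum_{v\notin T}\Inf_v$. Thus $\Delta(h)\ge0$, and
\begin{equation}\label{eqent}
\Ent(h_T)\ge c_p\sum_{v\in T}\Inf_v-\Delta(h).
\end{equation}
Average this over an $\eta$-random $T$. We have $\Ent(h_T)\le\Var(h_T)/u$, and the average of $\Var(h_T)$ is $\sum_{S\ne\emptyset}\eta^{|S|}\hat h(S)^2\le\eta p\sum_v\Inf_v^2+\eta^2$. Letting $\eta\to\sqrt{\Delta(h)}$, we obtain, for $\Delta(h)\le1$,
\begin{equation}\label{eqlevel}
p\sum_v\Inf_v^2\ge uc_pI-2\sqrt{\Delta(h)}.
\end{equation}

Now let $h$ be the indicator of the complement of $\uu$. Write $p=1-e^{-x}$ and $u=e^{-\lambda(x)}$, and let $x_1,x_2$ correspond to $p_1,p_2$. We have $\Ent(h)=u\lambda$, and Russo's formula gives $\lambda'=(1-p)I/u$. Hence $\Delta(h)=ux^2(\lambda/x)'$, so $\lambda/x$ is nondecreasing. By the assumptions, $\lambda/x=s+o(s)$ throughout $[x_1,x_2]$. Since $x_2=O(1/s)$ and $x_2-x_1=\Omega(1/s)$, there is $p\in[p_1,p_2]$ for which $\Delta(h)=o(1)$. For this $p$ we have $u=(1-p)^s+o(1)$, which is bounded away from $0$ and $1$, and $c_pI=u\lambda+o(1)=\Theta(1)$.\vskip+0.1cm

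\textbf{Case 1. $s\to\infty$.} Then $c_p=(1+o(1))p$ and $pI=usp+o(1)$. All influences are at most $u^+:=u/(1-p)$, and \eqref{eqlevel} gives $p\sum_v\Inf_v(u^+-\Inf_v)=o(1)$. So, for a suitable $\eta=o(1)$, the vertices with $\Inf_v<(1-\eta)u^+$ contribute $o(1)$ to $pI$. Consequently, there are at least $(1-o(1))s$ other vertices. Each of them satisfies $\E h^{v,1}=u-(1-p)\Inf_v\le\eta u$, as required.\vskip+0.1cm

\textbf{Case 2. $s$ is constant.} By \eqref{eqlevel}, some $v$ has $\Inf_v=\Omega(1)$. Apply \eqref{eqent} with $T=\{v\}$. By compactness, the equality case of the one-coordinate inequality forces $\E h^{v,1}=o(1)$. Hence $\E h^{v,0}=(1-p)^{s-1}+o(1)$. In the identity
$$\Delta(h)=\big(c_p\Inf_v-\Ent(h_{\{v\}})\big)+(1-p)\Delta(h^{v,0})+p\Delta(h^{v,1})$$
all three terms are nonnegative, so $\Delta(h^{v,0})=o(1)$. If $s>1$, we can repeat the argument with $h^{v,0}$. After $s$ steps we have $s$ vertices, and by monotonicity each of them satisfies $\E h^{v,1}=o(1)$.
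\end{proof}

\subsection{Fractional covers}

For a weight function $w$ we write $w(X)=\sum_{v\in X}w(v)$.

\begin{lem}\label{lemfrac}
Fix $K\ge2$ and let $m\to\infty$. For any $\hh\subset\binom{[m]}K$ there is $w:[m]\to\mathbb R_{\ge0}$ such that $w([m])\le(1+o(1))\nu(\hh)$ and all but $o(m^K)$ members $X\in\hh$ satisfy $w(X)\ge1$.
\end{lem}

\begin{proof}
Consider the fractional matchings of $\hh$ in which every member has weight at most $m^{3/2-K}$. The weight through any pair is at most $m^{-1/2}$, so by Theorem~\ref{thmkahn} their size is at most $(1+o(1))\nu(\hh)$. Linear programming duality gives nonnegative $w(v)$ and $z_X$ such that $w(X)+z_X\ge1$ for all $X\in\hh$, and
$$w([m])+m^{3/2-K}\sum_Xz_X\le(1+o(1))\nu(\hh)\le m.$$
At most $m^{K-1/4}$ members have $z_X>m^{-1/4}$. It remains to divide $w$ by $1-m^{-1/4}$.
\end{proof}

\section{Proofs}\label{sec3}

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}(i)}\label{sec31}

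Put $\ell=k-t$. If $\tau(\ff)\le s$, then \eqref{eqmain} clearly holds. So it suffices to prove that $\tau(\ff)\le s$ whenever $\nu(\ff)\le s$ and
\begin{equation}\label{eqdeg}
\delta_t(\ff)\ge\binom{n-t}\ell-\binom{n-s-t}\ell.
\end{equation}
Both results follow from the next proposition.

\begin{prop}\label{prop}
Consider a sequence of parameters $n,k,s,t$ and families $\ff\subset\binom{[n]}k$ that satisfy $\nu(\ff)\le s$ and \eqref{eqdeg}. Assume that $k\to\infty$, $\ell=\Omega(k)$, and one of the following holds:
\begin{enumerate}
\item[(A)] $(s+1)k/n$ has a limit in $(0,1)$;
\item[(B)] $s\ge2$ is constant, $t=\Omega(k)$, $n/k\to s+1$, and $(n-(s+1)k)/\sqrt k\to\infty$.
\end{enumerate}
Then $\tau(\ff)\le s$ for infinitely many families in the sequence.
\end{prop}

Suppose that Theorem~\ref{thm1} fails for some $\eps$. Take a sequence of families with $\nu(\ff)\le s<\tau(\ff)$ that satisfy \eqref{eqdeg}, where $n\ge(s+1)((1+\eps)k+C)$ and $C\to\infty$. Put
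$$k'=\Big\lfloor\frac n{(1+\eps/2)(s+1)}\Big\rfloor,\qquad\ff'=\ff^\uparrow\cap\binom{[n]}{k'}.$$
Then $k'\to\infty$, $k'-t>k'-k=\Omega(k')$, and $\nu(\ff')\le s$. We also have $\tau(\ff')>s$, because a member of $\ff$ that avoids an $s$-set extends to a $k'$-set that avoids it. By Theorem~\ref{thmkk}, applied to the link of each $t$-set, $\ff'$ satisfies \eqref{eqdeg} with $k'$ in place of $k$. This contradicts case (A).

Suppose that Theorem~\ref{thm2}(i) fails. Then there are counterexamples for which $(n-(s+1)k)/\sqrt k\to\infty$. Theorem~\ref{thm1} forces $k\to\infty$ and $n/k\to s+1$, which contradicts case (B).\medskip

We prove Proposition~\ref{prop} in Sections~\ref{sec32}--\ref{sec35}, passing to subsequences freely. In particular, we assume that $s$ is constant or tends to infinity, and that $t/k$ and $sk/n$ converge. Note that $\ell/n=\Theta(1/s)$. For any $t$-set $S$ and a uniformly random $\ell$-set $L\subset[n]\setminus S$, condition \eqref{eqdeg} gives
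\begin{equation}\label{eqbeta}
\PP(S\cup L\in\ff)\ge\beta:=1-\frac{\binom{n-s-t}\ell}{\binom{n-t}\ell}\ge1-\Big(1-\frac\ell{n-t}\Big)^s.
\end{equation}
Here $\beta$ is the probability that $L$ meets a given $s$-set disjoint from $S$.

For $C\subset[n]$, let $\alpha(C)$ be the density of $\ff\cap\binom{[n]\setminus C}k$ in $\binom{[n]\setminus C}k$. We first show that
\begin{equation}\label{eqgoal}
\text{there is an $s$-set $C$ with }\alpha(C)=o(1/s).
\end{equation}

\subsection{Bounded matching number}\label{sec32}

Let $s$ be constant. In case (A), fix $p$ with $\lim k/n<p<\frac1{s+1}$. In case (B), put $p=\frac1{s+1}$. In both cases $p<1/2$, $(pn-k)/\sqrt n\to\infty$, and $\ell/(n-t)$ has a limit in $(0,p)$. Choose $R=o(n)$ with $R/\sqrt n\to\infty$ and $pn\ge k+2R$. Put
$$p_1=\frac\ell{n-t}+\frac R{2n},$$
and fix a rational $p_2$ with $\lim p_1<p_2<p$.

For $J\subset[n]$, let $\mu^J$ be the product measure with marginals $p_2$ on $J$ and $p$ elsewhere. Choose $J$ that minimizes $\mu^J(\ff^\uparrow)+|J|/R$. Comparison with the empty set gives $|J|\le R$. Adding a vertex $v$ to $J$ decreases the measure by $(p-p_2)\Inf_v$, where influences refer to $\ff^\uparrow$ and $\mu^J$. Hence $\Inf_v=O(1/R)$ for all $v\notin J$, and
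$$\sum_{v\notin J}\Inf_v^2=O(n/R^2)=o(1).$$
For $B\subset J$, put $g(B)=\PP(B\cup Z\in\ff^\uparrow)$, where $Z$ is a $p$-random subset of $[n]\setminus J$. The family $\ff^\uparrow$ has no $s+1$ disjoint members. Thus Lemma~\ref{lemcov}(ii) gives $\E\prod_ig(B_i)=o(1)$ for disjoint $p_2$-random sets $B_1,\ldots,B_{s+1}\subset J$. Choose $\gamma=o(1)$ tending to zero so slowly that this expectation is $o(\gamma^{s+1})$, and consider the up-set $\uu=\{B\subset J:g(B)\ge\gamma\}$. By Lemma~\ref{lembias},
\begin{equation}\label{equp}
\mu_{p_2}(\uu)\le1-(1-p_2)^s+o(1).
\end{equation}

Next we use the degree condition. Let $S$ be a uniformly random $t$-subset of $[n]\setminus J$, and let $Y$ be an independent $p_1$-random subset of $[n]$. Whp $|Y\setminus S|\ge\ell$, so $S\cup Y\in\ff^\uparrow$ with probability at least $\beta-o(1)$. The set $(S\cup Y)\setminus J$ is independent of $Y\cap J$, and its law is invariant under permutations of $[n]\setminus J$. Whp it has at most $k+3R/4$ elements, while whp $|Z|\ge k+3R/4$. Coupling the two sets, we get, for a $p_1$-random $B\subset J$,
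\begin{equation}\label{eqlow}
\E g(B)\ge\beta-o(1)\ge1-(1-p_1)^s-o(1).
\end{equation}

As $\mu_{p_1}(\uu)\ge\E g(B)-\gamma$, inequalities \eqref{equp} and \eqref{eqlow} allow us to apply Lemma~\ref{lemiso}. We obtain an $s$-set $C\subset J$. By part (ii) of that lemma and monotonicity, $\E[g(B)\mid B\cap C=\emptyset]=o(1)$. Then \eqref{eqlow} forces $\E[g(B)\mid B\cap C=\{v\}]=1-o(1)$ for every $v\in C$.

Take disjoint $p$-random subsets $Y_0$ and $Y_v$, $v\in C$, of $[n]\setminus C$. Since $p_1<p$, whp $Y_v\cup\{v\}\in\ff^\uparrow$ for all $v\in C$. In that event $Y_0\notin\ff^\uparrow$. As $|Y_0|\ge k$ whp, it follows that $\alpha(C)=o(1)$. This proves \eqref{eqgoal} for constant $s$.

\subsection{Large matching number: the family is dense}\label{sec33}

Let $s\to\infty$, so that we are in case (A). Put $a=\lim st/n\ge0$ and $b=\lim s\ell/n>0$. Then $a+b<1$. Fix constants $a_1>a$, $y_2$ and $\gamma>0$ such that
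$$y_1:=a_1+b<y_2<1,\qquad y_1<1-\gamma.$$
In this section we show that
\begin{equation}\label{eqdense}
\mu_{p}(\ff^\uparrow)\ge1-e^{-y_1}-o(1)\quad\text{for some }p=(y_1+o(1))/s.
\end{equation}

For an integer $N$, put $m=Ns$, $d_1=\lceil a_1N\rceil$, $d_2=\lceil bN\rceil+1$ and $K=d_1+d_2$. Take a uniformly random map $\varphi:[n]\to[m]$ and define
$$\hh=\Big\{X\in\binom{[m]}K:\varphi^{-1}(X)\in\ff^\uparrow\Big\}.$$
Then $\nu(\hh)\le s$, and the expected density of $\hh$ is $\mu_{K/m}(\ff^\uparrow)$. Call a $d_1$-set $D_1\subset[m]$ {\it good} if $D_1\cup D_2\in\hh$ for at least a $1-e^{-b}-o(1)$ proportion of the $d_2$-sets $D_2\subset[m]\setminus D_1$.

First let $N$ be fixed. For a given $D_1$, whp the set $W=\varphi^{-1}(D_1)$ has at least $t$ elements. Condition on such a $W$ and pick a $t$-set $S\subset W$. For a given $D_2$, the set $W\cup\varphi^{-1}(D_2)$ can be coupled to contain $S$ together with a $(d_2/m)$-random subset of $[n]\setminus S$. The latter has at least $\ell$ elements whp. By \eqref{eqbeta},
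$$\PP(D_1\cup D_2\in\hh\mid W)\ge1-e^{-b}-o(1).$$
For two disjoint choices of $D_2$ these events are negatively correlated by Lemma~\ref{lemcov}(i), and almost all pairs of choices are disjoint. By Chebyshev's inequality, $D_1$ is good whp. Thus, whp, all but an $o(1)$ proportion of the $d_1$-sets are good.

Fix a map $\varphi$ with this property. Lemma~\ref{lemfrac} gives an integer $s'=(1+o(1))s$ and weights $w$ with $w([m])\le s'$, such that the members $X\in\hh$ with $w(X)<1$ form an $o(1)$ proportion of all $K$-sets. We now let $N$ tend to infinity so slowly that all these statements remain true, both exceptional proportions are $o(\gamma^{d_1})$, and $K^2=o(s)$.

Let $Z$ consist of the $\lceil\gamma m\rceil$ vertices of smallest weight, and let $\omega$ be the largest weight in $Z$. We have $\omega(m-|Z|)\le s'$ and $m-|Z|>Ks'$, so $K\omega<1$. Define
$$w'(v)=\frac{\max\{w(v)-\omega,0\}}{1-K\omega},\qquad\uu=\{X\subset[m]:w'(X)\ge1\}.$$
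Then $w'$ vanishes on $Z$, and $w'([m])\le\frac{s'-\omega(m-|Z|)}{1-K\omega}\le s'$. Hence $\nu(\uu)\le s'$, and Lemma~\ref{lembias} gives $\mu_{p_2}(\uu)\le1-e^{-y_2}+o(1)$ for $p_2=y_2/s$.

Every $K$-set with $w(X)\ge1$ belongs to $\uu$. Therefore, we can choose a good $D_1\subset Z$ such that $D_1\cup D_2\in\hh\setminus\uu$ for only an $o(1)$ proportion of the sets $D_2$. As $w'(D_1)=0$, the up-set $\uu$ contains at least a $1-e^{-b}-o(1)$ proportion of all $d_2$-sets. Thus $\mu_{p_1}(\uu)\ge1-e^{-b}-o(1)$ for $p_1=(d_2+N^{2/3})/m=(b+o(1))/s$.

Lemma~\ref{lemiso} now gives $U\subset[m]$ with $|U|=(1-o(1))s$, such that a $p_2$-random subset of $[m]\setminus U$ lies in $\uu$ with probability $o(1)$. This random set has at least $K$ elements whp, and a constant proportion of all $K$-sets avoid $U$. We conclude that $\hh$ has density $o(1)$ among the $K$-sets that avoid $U$.

Finally, choose a uniformly random $d_1$-set $D_1\subset[m]\setminus U$, and then a uniformly random $d_2$-set $D_2\subset[m]\setminus D_1$. Whp $D_1$ is good, and $|D_2\cap U|$ converges to a Poisson variable with mean $b$. Hence
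$$\PP(D_1\cup D_2\in\hh)\ge\PP(D_2\cap U\ne\emptyset)-o(1),\qquad\PP(D_1\cup D_2\in\hh,\ D_2\cap U=\emptyset)=o(1).$$
It follows that $\PP(D_1\cup D_2\notin\hh\mid|D_2\cap U|=j)=o(1)$ for each fixed $j\ge1$. Under this condition, $D_1\cup D_2$ is a uniformly random $K$-set with exactly $j$ elements in $U$. For a uniformly random $K$-set, the number of elements in $U$ converges to a Poisson variable with mean $y_1$. So the density of $\hh$ is at least $1-e^{-y_1}-o(1)$. Taking the expectation over $\varphi$ gives \eqref{eqdense} with $p=K/m$.

\subsection{Large matching number: finding $s$ vertices}\label{sec34}

From now on $p=y_2/s$. By \eqref{eqdense} and Lemma~\ref{lembias}, we may apply Lemma~\ref{lemiso} to $\ff^\uparrow$, with $p$ in the role of $p_2$. Let $C_0$ be the resulting set, so that $(1-o(1))s\le|C_0|\le s$. Choose $\eta=o(1)$ with $s+1-|C_0|=o(\eta s)$. Let $C_1$ consist of all $v\notin C_0$ such that $v$, together with a $p$-random subset of $[n]\setminus C_0$, forms a member of $\ff^\uparrow$ with probability at least $\eta$. Form $C$ by adding to $C_0$ as many vertices of $C_1$ as possible, subject to $|C|\le s+1$. Put
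$$u=s+1-|C|=o(s),\qquad V=[n]\setminus C.$$

Let $Y$ be a $p$-random subset of $V$. A $p$-random subset of $[n]$ avoids $C$ with probability $\Omega(1)$. Therefore $\PP(Y\in\ff^\uparrow)=o(1)$, and $\PP(Y\cup\{v\}\in\ff^\uparrow)=1-o(1)$ for $v\in C_0$. For $v\in C\setminus C_0$, the last probability is at least $\eta-p|C\setminus C_0|\ge\eta/2$.

Fix $y_3\in(y_2,1)$ and take $\lfloor y_3/p\rfloor$ disjoint $p$-random subsets $Y_i$ of $V$. Their number exceeds $s$ by $\Omega(s)$. Call $i$ {\it suitable} for $v$ if $Y_i\cup\{v\}\in\ff^\uparrow$. We apply Lemma~\ref{lemcov}(i) and Chebyshev's inequality to the number of suitable indices. A vertex of $C_0$ has fewer than $s+1$ of them with probability $o(1/s)$. A vertex of $C\setminus C_0$ has fewer than $\eta s/4$ of them with probability $O(1/(\eta s))$, and there are $o(\eta s)$ such vertices. So whp neither happens for any vertex. We can then greedily assign distinct suitable indices to all vertices of $C$, starting with $C\setminus C_0$. Thus,
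\begin{equation}\label{eqmatch}
\text{whp }C\cup\bigcup_iY_i\text{ contains $|C|$ pairwise disjoint members of }\ff.
\end{equation}
In particular, $u\ge1$, and so $C=C_0\cup C_1$.

Let $f$ be the indicator of $\ff^\uparrow$ on $2^V$, and put $\alpha'=\E f(Y)=o(1)$. We claim that
\begin{equation}\label{eqalpha}
\alpha'=o(up).
\end{equation}
Suppose instead that $\alpha'\ge cup$ for a constant $c>0$. Since $V\cap C_1=\emptyset$, all influences of $f$ under $\mu_p$ are at most $\eta$. Put $\psi=\sum_v\Inf_v\cdot(x_v-p)$. Then $W:=\E\psi^2=\E f\psi$ is the Fourier weight of $f$ on level one, and so $W\le\alpha'$. Also, $\E\psi^4\le3W^2+\eta^2W=o(W)$. For any fixed $\zeta>0$ we get $W\le\zeta\alpha'+\zeta^{-3}\E\psi^4=\zeta\alpha'+o(W)$. Hence $W=o(\alpha')$.

Let $\Lambda$ be a large constant and let $Y'$ be a $\Lambda p$-random subset of $V$. Realize $Y$ as a $(1/\Lambda)$-random subset of $Y'$, and put $h=\E[f(Y)\mid Y']$. The squared correlation between the events $v\in Y$ and $v\in Y'$ is at most $1/\Lambda$. Therefore
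$$\E h^2\le\sum_S\Lambda^{-|S|}\hat f(S)^2\le\alpha'^2+W/\Lambda+\alpha'/\Lambda^2=(1+o(1))\alpha'/\Lambda^2.$$
If $h>0$, then $Y'\in\ff^\uparrow$. By the Cauchy--Schwarz inequality,
$$\PP(Y'\in\ff^\uparrow)\ge\frac{(\E h)^2}{\E h^2}\ge(1-o(1))\Lambda^2\alpha'.$$
There is room for $\lfloor(1-y_3)/(\Lambda p)\rfloor$ copies of $Y'$ that are disjoint from each other and from the sets $Y_i$. The expected number of copies that lie in $\ff^\uparrow$ is at least $(1-o(1))(1-y_3)c\Lambda u$, which exceeds $10u$ for large $\Lambda$. By Lemma~\ref{lemcov}(i), the variance of this number is at most its mean. So at least $u$ copies lie in $\ff^\uparrow$ with probability at least $1/2$. Together with \eqref{eqmatch}, this gives $s+1$ disjoint members of $\ff$, a contradiction. This proves \eqref{eqalpha}.

Since $|Y|\ge k$ whp, we get $\alpha(C)=o(u/s)$. Now apply \eqref{eqbeta} to a uniformly random $t$-set $S\subset V$. It gives
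$$\beta\le\PP(L\cap C\ne\emptyset)+\PP(L\cap C=\emptyset)\,\alpha(C).$$
On the other hand, $\beta$ is the probability that $L$ meets $C$ or a given set of $u-1$ further vertices outside $S$. Hence $\alpha(C)\ge1-(1-\ell/n)^{u-1}=\Omega((u-1)/s)$. This forces $u=1$, and \eqref{eqgoal} follows.

\subsection{The exact bound}\label{sec35}

Take $C$ as in \eqref{eqgoal}, and put $V=[n]\setminus C$ and $\alpha=\alpha(C)$. We show that eventually $\alpha=0$, which proves Proposition~\ref{prop}. For $v\in C$, let
$$\mathcal M_v=\Big\{B\in\binom V{k-1}:B\cup\{v\}\notin\ff\Big\},$$
and let $m_v$ be the density of $\mathcal M_v$. Apply \eqref{eqbeta} to a uniformly random $t$-set $S\subset V$. This time $\beta=\PP(L\cap C\ne\emptyset)$, so
$$\alpha\,\PP(L\cap C=\emptyset)\ge\sum_{v\in C}m_v\,\PP(L\cap C=\{v\}).$$
Each probability on the right is $\frac\ell{n-s-k+1}$ times the one on the left. Hence
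\begin{equation}\label{eqmiss}
\sum_{v\in C}m_v=O(s\alpha)=o(1).
\end{equation}

For $A\in\binom Vk$, let $\phi_v(A)$ be the proportion of the $(k-1)$-subsets of $V\setminus A$ that lie in $\mathcal M_v$. We claim that there is a constant $\kappa>0$ such that each $A\in\ff\cap\binom Vk$ satisfies $\phi_v(A)\ge\kappa$ for some $v\in C$.

If $s$ is constant, choose uniformly at random pairwise disjoint $(k-1)$-sets $B_v\subset V\setminus A$, $v\in C$. Since $\nu(\ff)\le s$, some $B_v$ always lies in $\mathcal M_v$. So $\kappa=1/s$ works.

If $s\to\infty$, choose uniformly at random $j=\lfloor(|V|-k)/(k-1)\rfloor$ pairwise disjoint $(k-1)$-subsets of $V\setminus A$. Note that $j-s=\Theta(s)$. Suppose that $\phi_v(A)<\kappa$ for all $v$. The number of chosen sets in $\mathcal M_v$ has mean less than $j\kappa$, and by (S1) its variance is at most $j\kappa+j^2\kappa\cdot O(1/s)=O(s\kappa)$. If $\kappa$ is small, then this number exceeds $j-s$ with probability $O(\kappa/s)<1/s$. So, for some choice, every $v\in C$ forms a member of $\ff$ with at least $s$ of the chosen sets. A greedy selection gives $s$ disjoint members of $\ff$ that avoid $A$. This contradiction proves the claim.

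As $\E\phi_v=m_v=o(1)$, the claim and Chebyshev's inequality give
\begin{equation}\label{eqvar}
\alpha=O\Big(\sum_{v\in C}\Var\phi_v\Big).
\end{equation}
We estimate the variances using (S1), with $\rho=k/(|V|-k)$. If $s\to\infty$, then $\Var\phi_v\le\rho^2m_v=O(m_v/s^2)$. If $s$ is constant, then $\rho$ is bounded away from $1$. For a fixed $i$, let $P_v$ be the projection of the indicator of $\mathcal M_v$ onto the levels up to $i$. By H\"older's inequality and (S2),
$$\|P_v\|_2^2=\langle\mathbf 1_{\mathcal M_v},P_v\rangle\le m_v^{3/4}\|P_v\|_4=O_i\big(m_v^{3/4}\|P_v\|_2\big).$$
Thus $\Var\phi_v\le O_i(m_v^{3/2})+\rho^{2i}m_v$ for every fixed $i$, that is, $\Var\phi_v=o(m_v)$.

In both cases $\Var\phi_v=o(m_v/s)$. Now \eqref{eqmiss} and \eqref{eqvar} give $\alpha\le o(1)\cdot\alpha$, so eventually $\alpha=0$. \qed

\subsection{Proof of Theorem~\ref{thm2}(ii)}\label{sec36}

We use a divisibility obstruction. Put $r=n-(s+1)k$, $x=\lfloor n/2\rfloor$ and $M=(s+2)(r+1)$. Choose an integer $a$ with $x+1\le(s+1)a\le x+s+1$, and let
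$$\ff=\Big\{A\in\binom{[n]}k:|A\cap[x]|\equiv a+i\pmod M\text{ for some }0\le i\le r\Big\}.$$
Suppose that $A_1,\ldots,A_{s+1}\in\ff$ are pairwise disjoint. They miss only $r$ vertices, so $\sum_i|A_i\cap[x]|$ lies between $x-r$ and $x$. By the definition of $\ff$, this sum is congruent modulo $M$ to a number between $x+1$ and $x+(s+1)(r+1)$. The two intervals together consist of $M$ consecutive integers, so this is impossible. Hence $\nu(\ff)\le s$.

Let $S$ be any $t$-set and let $L$ be a uniformly random $\ell$-subset of $[n]\setminus S$. Since $n\ge3k$, at least $n/6$ vertices of $[n]\setminus S$ lie in $[x]$, and at least $n/6$ lie outside it. So the hypergeometric variable $|L\cap[x]|$ takes each value with probability $O(\ell^{-1/2})$. Its distribution is unimodal, and therefore each residue modulo $M$ has probability $1/M+O(\ell^{-1/2})$. If $r+1\le c\sqrt\ell$ and $c=c(s)$ is small enough, then
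$$\PP(S\cup L\in\ff)\ge\frac1{s+2}-O\Big(\frac{r+1}{\sqrt\ell}\Big)>\frac1{s+3}.$$
On the other hand, $\beta\le\frac{s\ell}{n-t}\le\frac\ell k\le\frac1{s+3}$. Thus $\ff$ violates \eqref{eqmain}. \qed

\section{Conclusion}\label{sec4}

We have found the range of the $t$-degree version of the Erd\H os Matching Conjecture up to a factor $1+o(1)$ for all $s$ and $t$. For fixed $s\ge2$ we have also found the order of the second term when $t/k$ is close to $1$, but bounded away from it. Our arguments use limits and give no explicit value of $C$. They also do not settle the exact form of the conjecture of Huang and Zhao, in which $n$ may be as small as $(s+1)k+1$.

The assumption $s\ge2$ in Theorem~\ref{thm2}(i) is needed for Lemma~\ref{lemcov}: the two parts of a random bipartition are perfectly anticorrelated, while two parts of a random partition into three or more parts are not. The restrictions on $t$ seem less essential.

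\begin{pro}
Fix $s\ge2$. Does \eqref{eqmain} hold for all $t<k$ as soon as $n\ge(s+1)k+C\sqrt k$?
\end{pro}

The families in Section~\ref{sec36} have density about $1/(s+2)$, so they beat $\aaa_0(n,k,s)$ only when $t$ is close to $k$. This suggests that the order of the threshold changes as $t/k$ grows.

\begin{pro}
Fix $s\ge2$. For which values of $\lim t/k$ does \eqref{eqmain} hold already for $n\ge(s+1)k+O(1)$?
\end{pro}

\end{document}
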